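\documentclass[11pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HS}{\mathcal{L}_2}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Evolution equations with cylindrical $\alpha$-stable noise:
a sharp criterion for well-posedness and c\`adl\`ag paths for arbitrary semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study semilinear evolution equations in a Hilbert space with multiplicative standard
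symmetric $\alpha$-stable cylindrical noise, for every $\alpha\in(0,2)$ and every
$C_0$-semigroup $S$. Let $k(t)$ bound the growth and the Lipschitz constant of
$x\mapsto S(t)G(x)$ in the Hilbert--Schmidt norm, where $G$ is the noise coefficient.
We prove existence and uniqueness of a mild solution if $k^\alpha\log({\rm e}+k)$ is
integrable. This condition is also necessary whenever the norm of $S(t)G(x)$ is comparable
to $k(t)\norm{x}$. In particular, $k\in L^\alpha$, the expected analogue of the Gaussian
condition, is not sufficient. For $\alpha<1$, a drift requires $k\in L^1$, which is again
sharp. If $G$ itself is Hilbert--Schmidt valued and Lipschitz, the solution has c\`adl\`ag
paths, with no contractivity assumption on $S$.
\end{abstract}

\noindent\textbf{\textit{AMS 2010 subject classification:}} 60H15, 60G52, 60G20, 60H05

\section{Introduction}

Stable laws are the basic model for noise with heavy tails. In a Hilbert space, the stable
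counterpart of cylindrical Brownian motion is the standard symmetric $\alpha$-stable
cylindrical L\'evy process $L$. This paper is concerned with the well-posedness of
\begin{equation}\label{eq:main}
 {\rm d}X(t)=\big(AX(t)+F(X(t))\big)\d t+G(X(t-))\d L(t),\qquad X(0)=x_0,
\end{equation}
where $L$ is such a process in a Hilbert space $U$ and $A$ generates a $C_0$-semigroup $S$ on
a Hilbert space $H$.

For Brownian noise, the theory rests on a single function. Suppose that, in the
Hilbert--Schmidt norm,
\[
 \norm{S(t)G(0)}\le k(t),\qquad \norm{S(t)G(x)-S(t)G(y)}\le k(t)\norm{x-y}.
\]
Then $k\in L^2(0,T)$ gives existence and uniqueness for every semigroup; see Da Prato and
Zabczyk \cite[Ch.\ 7]{DZ}, and Peszat and Zabczyk \cite[Ch.\ 9]{PZ} for square integrable
L\'evy noise. It matters that $k$ may be unbounded, since multiplication operators on $L^2$
are not Hilbert--Schmidt. For additive stable noise, the exact condition is
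$k\in L^\alpha(0,T)$; see Riedle \cite{RI}.

Multiplicative stable noise is harder, because stable integrals have moments only of order
less than $\alpha$. The first results, under restrictive conditions on the coefficients, are
due to Kosmala and Riedle \cite{KR}. Bod\'o, Riedle and T\'ybl \cite[Th.\ 6.5]{BRT} proved
existence of a c\`adl\`ag mild solution for $\alpha\in(1,2)$. They assume that $S$ is a compact
analytic contraction semigroup, and that $F\colon H\to H$ and $G\colon H\to\HS(U,H)$ are bounded
and Lipschitz. Recently, Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR} obtained existence and
uniqueness for arbitrary cylindrical L\'evy noise and globally Lipschitz $F\colon H\to H$ and
$G\colon H\to\HS(U,H)$. For such coefficients, $k$ is bounded.

We prove three results for stable noise, each for all $\alpha\in(0,2)$ and all $C_0$-semigroups.
The first, Theorem \ref{th:main}, gives existence and uniqueness for every initial value if
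\begin{equation}\label{eq:LlogL}
 \int_0^T k(t)^\alpha\big(1+\log^+k(t)\big)\d t<\infty .
\end{equation}
If $\alpha<1$ and $F\neq0$, we also require $k\in L^1(0,T)$. The second,
Theorem \ref{th:nec}, shows that \eqref{eq:LlogL} is necessary as soon as $\norm{S(t)G(x)}$
is comparable to $k(t)\norm x$. Thus there are linear equations with $k\in L^\alpha$ and no
solution. The additional condition for $\alpha<1$ cannot be dropped either
(Proposition \ref{pr:drift}). As an application, the heat equation on the $d$-dimensional
torus with linear multiplicative noise is solvable if and only if $\alpha d<4$.

The third result, Theorem \ref{th:cadlag}, gives c\`adl\`ag paths and maximal estimates for
Lipschitz maps $F\colon H\to H$ and $G\colon H\to\HS(U,H)$. It contains \cite[Th.\ 6.5]{BRT};
for contraction semigroups, its existence and uniqueness part is covered by \cite{BCJR}. It
relies on a maximal inequality for arbitrary semigroups and square integrable integrands.
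Veraar and van Winden \cite{VW} have shown that the corresponding inequality for Brownian
motion is false.

Our main tool is a norm on processes, defined as a supremum over all probability densities
in time, in which the mild solution map is a contraction. Several ingredients are borrowed.
The polar decomposition of the jumps of $L$ is a form of the subordination used by
Brze\'zniak and Zabczyk \cite{BZ}. Truncating jumps at the level of the tail to be estimated
goes back to Gin\'e and Marcus \cite{GM} and is used in \cite{KR}, and the stopping argument
is that of Lenglart \cite{LE}. Suprema over densities are familiar from Maurey's
factorisation theory \cite{MA}. The maximal inequality uses Rademacher--Menshov chaining; for
chaining of Brownian convolutions see \cite{VW}. For deterministic kernels, a logarithm is
known to appear in the criteria for $L^\alpha$-paths and for double stable integrals; see
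Rosi\'nski and Woyczy\'nski \cite{RW} and \cite[Ch.\ 11]{ST}. In the random field setting,
Berger, Chong and Lacoin \cite{BCL} found sharp conditions on the L\'evy measure for the
linear heat equation. We do not treat the non-stable noises of \cite{BCJR}, nor the Lyapunov
criterion and the It\^o formula of \cite{BRT}.

Section 2 represents stochastic integrals as sums over jumps. The two estimates for
convolutions are proved in Sections 3 and 4. Section 5 contains the results on existence,
uniqueness and paths, and Section 6 those on necessity.

\section{Preliminaries}

\subsection{The noise and its jumps}

Let $U\ne\{0\}$ and $H$ be real separable Hilbert spaces and $\HS=\HS(U,H)$. For elements of
$\HS$, the symbol $\norm\cdot$ always denotes the Hilbert--Schmidt norm. We fix $T>0$,
$\alpha\in(0,2)$ and a filtration $(\F_t)$ satisfying the usual conditions. Let $L$ be a
cylindrical $(\F_t)$-L\'evy process in $U$ with $\E[{\rm e}^{iL(t)u}]={\rm e}^{-t\norm u^\alpha}$.
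Let $S$ be a $C_0$-semigroup on $H$ and $M:=\sup_{t\le T}\norm{S(t)}_{\mathcal L(H)}$. The
letters $c,C$ denote positive constants which may change from line to line.

Fix an orthonormal basis $(e_i)$ of $U$. If $n_U:=\dim U<\infty$, let $\pi$ be the uniform
distribution on the sphere of radius $\sqrt{n_U}$ in $\Theta:=\R^{n_U}$. Otherwise, let $\pi$
be the standard Gaussian product measure on $\Theta:=\R^{\mathbb N}$. For $\Phi\in\HS$ and
$\theta\in\Theta$, put $\Phi\theta:=\sum_i\theta_i\Phi e_i$, and $\Phi\theta:=0$ if the series
diverges. The series converges $\pi$-a.e., and
\[
 \int\norm{\Phi\theta}^2\,\pi({\rm d}\theta)=\norm\Phi^2,\qquad
 \int\norm{\Phi\theta}^4\,\pi({\rm d}\theta)\le3\norm\Phi^4 .
\]
By the Paley--Zygmund inequality, $\pi(\norm{\Phi\theta}\ge\frac12\norm\Phi)\ge\frac3{16}$.
Since $\pi$ is symmetric and $\max_\pm\norm{z\pm y}\ge\norm y$, it follows that
\begin{equation}\label{eq:PZ}
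 \pi\big(\norm{z+\Phi\theta}\ge\tfrac12\norm\Phi\big)\ge\tfrac1{12}
 \qquad\text{for all }z\in H,\ \Phi\in\HS .
\end{equation}
Let $\nu({\rm d}r)=c_L\,r^{-1-\alpha}\d r$ on $(0,\infty)$, where $c_L$ is determined by
$\iint(1-\cos(r\theta_1))\,\nu({\rm d}r)\pi({\rm d}\theta)=1$. Put
$\mu:={\rm d}s\,\nu({\rm d}r)\,\pi({\rm d}\theta)$.

\begin{Lemma}\label{le:poisson}
There is an $(\F_t)$-Poisson random measure $N$ on $(0,\infty)\times(0,\infty)\times\Theta$
with intensity $\mu$ such that, for all $t$ and $i$,
\[
 L(t)e_i=\lim_{\epsilon\to0}\int\1_{\{s\le t,\,r>\epsilon\}}\,r\theta_i\d N
 \qquad\text{in probability.}
\]
\end{Lemma}
\begin{proof}
Let $\tilde L=(Le_i)_i$, with c\`adl\`ag coordinates. On another probability space, take a
Poisson random measure $N'$ with intensity $\mu$, and define $\tilde L'$ from it by the formula
in the statement. By rotation invariance of $\pi$ and the L\'evy--Khintchine formula,
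$\tilde L'$ and $\tilde L$ have the same law.

The jumps of $\tilde L'$ are the vectors $z=r\theta$, at time $s$, where $(s,r,\theta)$ runs
through the atoms of $N'$. We have $r^2=n_U^{-1}\sum_iz_i^2$ if $n_U<\infty$. Otherwise,
$r^2=\lim_nn^{-1}\sum_{i\le n}z_i^2$ by the law of large numbers. Hence $N'$ is a measurable
function of the jumps of $\tilde L'$. Define $N$ by applying the same function to $\tilde L$.
The restriction of $N$ to a time interval depends only on the increments of $\tilde L$ in that
interval, so $N$ is an $(\F_t)$-Poisson random measure.
\end{proof}

We use two standard facts about $N$. First, $\E\int g\d N=\E\int g\d\mu$ for predictable
$g\ge0$. Second, if $(s_*,r_*,\theta_*)$ is the first atom with $r>\epsilon$ after a given
stopping time, then $\F_{s_*-}$, $r_*$ and $\theta_*$ are independent, and $\theta_*$ has law
$\pi$. From now on, all integrands vanish for $s>T$.

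\begin{Lemma}\label{le:moment}
Let $g=g(\omega,s,r,\theta)$ be $H$-valued, predictable, odd in $\theta$, and zero for
$r\le\epsilon$, where $\epsilon>0$. Then, for $0<q\le2$,
\[
 \E\Big\lVert\int g\d N\Big\rVert^q\le\E\int\norm g^q\d\mu .
\]
\end{Lemma}
\begin{proof}
The parallelogram law and concavity give
$\frac12(\norm{x+y}^q+\norm{x-y}^q)\le\norm x^q+\norm y^q$. Enumerate the atoms with
$r>\epsilon$ in order of time, and let $Z_n$ be the sum of $g$ over the first $n$ of them.
Since $\theta_n$ is symmetric and independent of $\F_{s_n-}$ and $r_n$, we get
$\E\norm{Z_n}^q\le\E\norm{Z_{n-1}}^q+\E\norm{g(s_n,r_n,\theta_n)}^q$. Iterate and apply
Fatou's lemma.
\end{proof}

\subsection{Stochastic integration}

We use the integral of Bod\'o and Riedle \cite{BR}. A predictable $\HS$-valued process $\Phi$ is
integrable if and only if $\int_0^T\norm{\Phi(s)}^\alpha\d s<\infty$ a.s. Equip such processes with
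the topology in which $\Phi_n\to\Phi$ means $\int_0^T\norm{\Phi_n-\Phi}^\alpha\d s\to0$ in
probability. Then adapted simple processes are dense, and $\Phi\mapsto\int_0^T\Phi\d L$ is
continuous in probability.

Integration over $a$ gives the following implication for random variables $Z,V\ge0$ and
$0<p<\alpha$:
\begin{equation}\label{eq:dom}
 P(Z>a)\le C\,\E\big[1\wedge(V/a)^\alpha\big]\ \text{ for all }a>0
 \quad\Longrightarrow\quad \E[Z^p]\le\frac{C\alpha}{\alpha-p}\,\E[V^p].
\end{equation}

\begin{Lemma}\label{le:sum}
Let $\Phi$ be integrable and $V:=(\int_0^T\norm\Phi^\alpha\d s)^{1/\alpha}$. Then the finite sums
$I_\epsilon(\Phi):=\int\1_{\{r>\epsilon\}}\,r\Phi(s)\theta\d N$ converge to $\int_0^T\Phi\d L$ in
probability as $\epsilon\to0$. Moreover, for $a>0$ and $0<p<\alpha$,
\begin{equation}\label{eq:tail}
 P\Big(\Big\lVert\int_0^T\Phi\d L\Big\rVert>a\Big)\le C\,\E\big[1\wedge(V/a)^\alpha\big],
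 \qquad \E\Big\lVert\int_0^T\Phi\d L\Big\rVert^p\le C\,\E[V^p].
\end{equation}
\end{Lemma}
\begin{proof}
The expected number of atoms with $r\norm{\Phi(s)}>a$ is $Ca^{-\alpha}\E[V^\alpha]$. By
Lemma \ref{le:moment}, the contribution of the other atoms to $I_\epsilon(\Phi)$ has second moment
at most $Ca^{2-\alpha}\E[V^\alpha]$. Thus
$P(\norm{I_\epsilon(\Phi)}>a)\le Ca^{-\alpha}\E[V^\alpha]$.

Apply this to $\1_{[0,\zeta]}\Phi$, where $\zeta$ is the first time at which
$\int_0^\cdot\norm\Phi^\alpha\d s$ reaches $a^\alpha$. This changes nothing on $\{V<a\}$, so
\[
 P(\norm{I_\epsilon(\Phi)}>a)\le P(V\ge a)+Ca^{-\alpha}\E[V^\alpha\wedge a^\alpha]
 \le C\,\E\big[1\wedge(V/a)^\alpha\big].
\]
In particular, the linear maps $I_\epsilon$ are equicontinuous. By Lemma \ref{le:poisson}, the
claimed convergence holds for adapted simple processes which annihilate all but finitely many
$e_i$. These are dense, so it holds for all $\Phi$. Letting $\epsilon\to0$ and using
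\eqref{eq:dom} gives \eqref{eq:tail}.
\end{proof}

Lemma \ref{le:sum} also shows that the integral is local: integrands which agree on an event
have the same integral on that event.

\section{Weighted estimates for convolutions}\label{se:weighted}

Fix $0<p<\alpha\le q\le2$. For a jointly measurable process $\xi$ and a probability density $w$
on $[0,T]$, write $\norm\xi_w:=(\int_0^Tw(t)\norm{\xi(t)}^q\d t)^{1/q}$. We define
\[
 [\xi]:=\sup_w\big(\E\norm\xi_w^p\big)^{1/p},\qquad
 [\xi]_0:=\big(\E\norm\xi_{1/T}^p\big)^{1/p},
\]
where the supremum is over all probability densities. With $\kappa:=p\wedge1$, both
$[\cdot]^\kappa$ and $[\cdot]_0^\kappa$ are countably subadditive, by Minkowski's inequality and
monotone convergence. For deterministic $v\ge0$ and $0<\gamma\le q$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
 \E\Big(\int_0^Tv(t)\norm{\xi(t)}^\gamma\d t\Big)^{p/\gamma}\le\norm v_{L^1}^{p/\gamma}\,[\xi]^p .
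\end{equation}
For $\eta>0$ and measurable $k\colon(0,T]\to[0,\infty)$, put
\[
 \ell_\eta(x):=x^\alpha\Big(1+\int_1^{1\vee(x/\eta)}y^{q-\alpha-1}\d y\Big),\qquad
 \Lambda_\eta(k):=\eta^\alpha T+\int_0^T\ell_\eta(k(t))\d t .
\]
For $q=\alpha$, finiteness of $\Lambda_\eta(k)$ is equivalent to \eqref{eq:LlogL}. For
$q>\alpha$, it is equivalent to $k\in L^q(0,T)$.

\begin{Proposition}\label{pr:core}
Suppose that $\Lambda_\eta(k)<\infty$, and let $\xi\ge0$ be predictable with $[\xi]_0<\infty$. Let
$\Psi(t,s)\in\HS$, $0\le s<t\le T$, be measurable with respect to the product of the Borel
$\sigma$-algebra in $t$ and the predictable $\sigma$-algebra in $(\omega,s)$, and assume
\[
 \norm{\Psi(t,s)}\le k(t-s)\xi(s).
\]
Then $Y(t):=\int_0^t\Psi(t,s)\d L(s)$ exists for a.e.\ $t$, has a jointly measurable version, and
\[
 [Y]\le K\Lambda_\eta(k)^{1/\alpha}[\xi],\qquad [Y]_0\le K\Lambda_\eta(k)^{1/\alpha}[\xi]_0,
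\]
where $K$ does not depend on $k$, $\eta$, $\xi$ or $\Psi$.
\end{Proposition}
\begin{proof}
The convolution $k^\alpha*\xi^\alpha$ is a.s.\ integrable, so $Y(t)$ exists for a.e.\ $t$. By
Lemma \ref{le:sum}, the jointly measurable processes
$Y^\epsilon(t):=\int\1_{\{s<t,\,r>\epsilon\}}r\Psi(t,s)\theta\d N$ converge in
$P\otimes{\rm Leb}$-measure to a version of $Y$. By Fatou's lemma, it suffices to estimate
$Y^\epsilon$ uniformly in $\epsilon$.

Fix a probability density $w$, and define
\[
 w^\sharp(s):=\eta^\alpha+\int_s^Tw(t)\ell_\eta(k(t-s))\d t,\qquad
 V^\alpha:=\int_0^Tw^\sharp(s)\xi(s)^\alpha\d s .
\]
Let $a>0$, and let $D$ be the event that some atom satisfies $r\xi(s)>a/\eta$. Then
\[
 P(D)\le Ca^{-\alpha}\eta^\alpha\,\E\int_0^T\xi(s)^\alpha\d s .
\]
Outside $D$ we have $Y^\epsilon=Y_1+Y_2$. Here $Y_1(t)$ and $Y_2(t)$ collect those atoms with
$r\xi(s)\le a/\eta$ for which $y:=r\xi(s)k(t-s)/a$ satisfies $y\le1$ and $y>1$, respectively.
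Lemma \ref{le:moment}, with exponents $2$ and $q$, and the substitution $r\mapsto y$ give
\begin{align*}
 \E\norm{Y_1(t)}^2&\le c_La^{2-\alpha}\,\E\int_0^tk(t-s)^\alpha\xi(s)^\alpha
   \int_0^1y^{1-\alpha}\d y\d s,\\
 \E\norm{Y_2(t)}^q&\le c_La^{q-\alpha}\,\E\int_0^tk(t-s)^\alpha\xi(s)^\alpha
   \int_1^{1\vee(k(t-s)/\eta)}y^{q-\alpha-1}\d y\d s .
\end{align*}
Since $w$ is a probability density, $\norm{Y_1}_w^2\le\int_0^T w\norm{Y_1}^2\d t$. Markov's
inequality therefore yields
\[
 P\big(\norm{Y^\epsilon}_w>2^{1+1/q}a\big)
 \le P(D)+P(\norm{Y_1}_w>a)+P(\norm{Y_2}_w>a)\le Ca^{-\alpha}\E[V^\alpha].
\]
We may assume $V<\infty$ a.s. As in Lemma \ref{le:sum}, we stop $\Psi$ and $\xi$ when
$\int_0^\cdot w^\sharp\xi^\alpha\d s$ reaches $a^\alpha$. This improves the right-hand side to
$C\,\E[1\wedge(V/a)^\alpha]$. By \eqref{eq:dom}, $\E\norm{Y^\epsilon}_w^p\le C\,\E[V^p]$.

Finally, $\norm{w^\sharp}_{L^1}\le\Lambda_\eta(k)$, so the first claim follows from
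\eqref{eq:jensen}. For $w=1/T$ we have $w^\sharp\le\Lambda_\eta(k)/T$, and the second claim
follows from Jensen's inequality.
\end{proof}

\begin{Lemma}\label{le:drift}
Let $q\ge1$, $0\le f\in L^1(0,T)$ and $\xi\ge0$. Then $[f*\xi]\le\norm f_{L^1}[\xi]$ and
$[f*\xi]_0\le\norm f_{L^1}[\xi]_0$.
\end{Lemma}
\begin{proof}
H\"older's inequality gives $\norm{f*\xi}_w^q\le\norm f_{L^1}^{q-1}\int_0^Tw^\flat\xi^q\d s$, where
$w^\flat(s):=\int_s^Tw(t)f(t-s)\d t$. We have $\norm{w^\flat}_{L^1}\le\norm f_{L^1}$, and
$w^\flat\le\norm f_{L^1}/T$ if $w=1/T$.
\end{proof}

\section{A maximal inequality for arbitrary semigroups}

\begin{Thm}\label{th:max}
Let $\Phi$ be predictable with $V:=(\int_0^T\norm{\Phi(s)}^2\d s)^{1/2}<\infty$ a.s. Then
$Y(t)=\int_0^tS(t-s)\Phi(s)\d L(s)$ has a c\`adl\`ag modification, and for $0<p<\alpha$,
\[
 \E\Big[\sup_{t\le T}\norm{Y(t)}^p\Big]\le C\,\E[V^p],
\]
where $C$ does not depend on $\Phi$.
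\end{Thm}

The proof applies the following lemma separately to each dyadic range of jump sizes.

\begin{Lemma}\label{le:chain}
Let $g$ be as in Lemma \ref{le:moment} and vanish unless $r\in J$, where $\nu(J)<\infty$. Put
$Z(t):=\int\1_{\{s\le t\}}S(t-s)g\d N$ and $v:=\E\int\norm g^2\d\mu$. Then, for every integer
$m\ge0$,
\[
 \Big(\E\sup_{t\le T}\norm{Z(t)}^2\Big)^{1/2}
 \le M^2(m+1)\sqrt v+M\sqrt{2v\big(1+2^{-m}T\nu(J)\big)} .
\]
\end{Lemma}
\begin{proof}
Let $\mathcal D_l$ be the partition of $(0,T]$ into $2^l$ intervals $I=(u,u']$ of equal length.
Put $Z_I:=\int\1_I(s)S(u'-s)g\d N$ and $R_I:=\int\1_I(s)\norm g\d N$. Every interval $(0,t]$ is a
disjoint union of at most one interval from each of $\mathcal D_0,\dots,\mathcal D_m$ and a subset
of an interval from $\mathcal D_m$. By the semigroup property,
\[
 \sup_{t\le T}\norm{Z(t)}\le M\sum_{l=0}^m\max_{I\in\mathcal D_l}\norm{Z_I}
 +M\max_{I\in\mathcal D_m}R_I .
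\]
Lemma \ref{le:moment} gives $\sum_{I\in\mathcal D_l}\E\norm{Z_I}^2\le M^2v$. Compensating $N$ and
using the Cauchy--Schwarz inequality, we obtain
\[
 \E[R_I^2]\le2\,\E\int\1_I\norm g^2\d\mu+2\,\E\Big(\int\1_I\norm g\d\mu\Big)^2
 \le2\big(1+|I|\nu(J)\big)\,\E\int\1_I\norm g^2\d\mu .
\]
It remains to bound the square of each maximum by the sum of the squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
For $j\ge0$, let $Z_j$ be the process of Lemma \ref{le:chain} with $J=(2^{-j-1},2^{-j}]$ and
$g=\1_J(r)r\Phi(s)\theta$. Define $Z_{-1}$ in the same way with $J=(1,\infty)$. Each $Z_j$ is a
finite sum and is c\`adl\`ag. For $j\ge0$ we have $\nu(J)\le C2^{j\alpha}$ and
$v\le C2^{-j(2-\alpha)}\E[V^2]$. The choice $m=2j$ gives
\[
 \sum_{j\ge0}\Big(\E\sup_{t\le T}\norm{Z_j(t)}^2\Big)^{1/2}
 \le C\sum_{j\ge0}(j+1)2^{-j(1-\alpha/2)}\big(\E[V^2]\big)^{1/2}\le C\big(\E[V^2]\big)^{1/2}.
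\]
After localisation, this shows that $\sum_{j\ge-1}Z_j$ converges uniformly a.s. By
Lemma \ref{le:sum}, its sum is a modification of $Y$.

Let $a>0$. Outside an event of probability at most $Ca^{-\alpha}\E[V^\alpha]$, all atoms satisfy
$r\norm{\Phi(s)}\le a$. Apply Lemma \ref{le:chain} with $m=0$ to the part of $Z_{-1}$ formed by
such atoms, for which $v\le Ca^{2-\alpha}\E[V^\alpha]$. Altogether,
\[
 P\Big(\sup_{t\le T}\norm{Y(t)}>a\Big)\le C\,\E\big[(V/a)^2+(V/a)^\alpha\big].
\]
Stopping $\Phi$ when $\int_0^\cdot\norm\Phi^2\d s$ reaches $a^2$ improves the right-hand side to
$C\,\E[1\wedge(V/a)^\alpha]$. Now use \eqref{eq:dom}.
\end{proof}

\section{Existence and uniqueness of mild solutions}

The coefficients enter the mild form of \eqref{eq:main} only through $S(t)F(x)$ and $S(t)G(x)$
for $t>0$. We therefore take as data two families of maps $F_t\colon H\to H$ and
$G_t\colon H\to\HS$, $t>0$, with
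\[
 F_{t+s}=S(t)F_s,\qquad G_{t+s}=S(t)G_s .
\]
In applications $F_t=S(t)F$ and $G_t=S(t)G$, where $F(x)$ and the range of $G(x)$ may lie in a
space larger than $H$. We write $F=0$ if all $F_t$ vanish. The initial value $x_0$ is an
$\F_0$-measurable random variable in $H$.

\begin{Definition}
A predictable $H$-valued process $X$ is a mild solution of \eqref{eq:main} if, for every
$t\in[0,T]$, the integrals below exist and, almost surely,
\[
 X(t)=S(t)x_0+\int_0^tF_{t-s}(X(s))\d s+\int_0^tG_{t-s}(X(s))\d L(s).
\]
\end{Definition}

Our assumptions are the following.
\begin{itemize}
\item[(B1)] There are measurable functions $f,k\colon(0,T]\to[0,\infty)$ such that, for all
$t\in(0,T]$ and $x,y\in H$,
\begin{align*}
 \norm{F_t(0)}&\le f(t), & \norm{F_t(x)-F_t(y)}&\le f(t)\norm{x-y},\\
 \norm{G_t(0)}&\le k(t), & \norm{G_t(x)-G_t(y)}&\le k(t)\norm{x-y}.
\end{align*}
\item[(B2)] $f\in L^1(0,T)$, and $k$ satisfies \eqref{eq:LlogL}.
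\item[(B3)] If $\alpha<1$ and $F\ne0$, then $k\in L^1(0,T)$.
\end{itemize}
By (B1) and strong continuity of $S$, the maps $F_t(x)$ and $G_t(x)$ are jointly continuous on
$(0,T]\times H$. Put $q_0:=1$ if $\alpha<1$ and $F\ne0$, and $q_0:=\alpha$ otherwise.

\begin{Thm}\label{th:main}
Let $\alpha\in(0,2)$, let $S$ be any $C_0$-semigroup, and assume {\rm(B1)--(B3)}. For every
$x_0$, equation \eqref{eq:main} has a mild solution $X$ with paths in $L^{q_0}(0,T;H)$ a.s. It is
unique in this class up to modification.

If $0<p<\alpha$ and $\E\norm{x_0}^p<\infty$, then $X\in\mathcal C([0,T],L^p(\Omega,H))$. If $X'$
is the solution for another such initial value $x_0'$, then
\[
 \sup_{t\le T}\E\norm{X(t)-X'(t)}^p\le C\,\E\norm{x_0-x_0'}^p .
\]
\end{Thm}

\begin{Thm}\label{th:cadlag}
Let $\alpha\in(0,2)$, let $S$ be any $C_0$-semigroup, and let $F\colon H\to H$ and
$G\colon H\to\HS$ be Lipschitz. Then, for every $x_0$, the solution $X$ has a c\`adl\`ag
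modification. For $0<p<\alpha$ and $x_0,x_0'\in L^p(\Omega,H)$,
\[
 \E\sup_{t\le T}\norm{X(t)}^p\le C\big(1+\E\norm{x_0}^p\big),\qquad
 \E\sup_{t\le T}\norm{X(t)-X'(t)}^p\le C\,\E\norm{x_0-x_0'}^p .
\]
\end{Thm}

\begin{Remark}
A c\`adl\`ag process agrees with its left limits $P\otimes{\rm Leb}$-a.e. Hence the modification in
Theorem \ref{th:cadlag} solves the mild equation written with $G(X(s-))$, as in \cite{BRT}, and it
is the only adapted c\`adl\`ag process which does so.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $F=0$, we take $f=0$. Call $q\in[\alpha,2]$ admissible if $\Lambda_1(k)<\infty$ for this $q$,
and either $q\ge1$ or $F=0$. By assumption, $q_0$ is admissible. Fix an admissible $q$ and
$p\in(0,\alpha)$, and use the notation of Section \ref{se:weighted}. In Steps 1 and 2, we assume
$\E\norm{x_0}^p<\infty$.

Let $\chi_\beta(t):={\rm e}^{-\beta t}$. Choosing first $\eta$ small and then $\beta$ large, we obtain
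by dominated convergence that
\begin{equation}\label{eq:small}
 \norm{\chi_\beta f}_{L^1}^\kappa+\big(K\Lambda_\eta(\chi_\beta k)^{1/\alpha}\big)^\kappa\le\tfrac12 .
\end{equation}
Let $\mathbb X$ be the space of predictable $H$-valued processes with $[X]<\infty$, modulo equality
$P\otimes{\rm Leb}$-a.e. By countable subadditivity, $\mathbb X$ is complete for the metric
$[\chi_\beta(X-X')]^\kappa$.

\textit{Step 1: the solution map.} Let $X\in\mathbb X$ and $\xi:=1+\norm X$. For
$0\le t_0\le t\le T$, set
\[
 R(t_0,t):=\int_{t_0}^tF_{t-s}(X(s))\d s+\int_{t_0}^tG_{t-s}(X(s))\d L(s).
\]
Apply \eqref{eq:jensen} with $v=\1_{(t_0,t)}f(t-\cdot)$, $\gamma=1$, and with
$v=\1_{(t_0,t)}k(t-\cdot)^\alpha$, $\gamma=\alpha$. This shows that both integrals exist for
\emph{every} $t_0$ and $t$. Together with \eqref{eq:tail}, it gives
\begin{equation}\label{eq:point}
 \E\norm{R(t_0,t)}^p\le C\,\psi(t-t_0)^p\,[\xi]^p,\qquad
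 \psi(\delta):=\int_0^\delta f\d s+\Big(\int_0^\delta k^\alpha\d s\Big)^{1/\alpha}.
\end{equation}
Define $\mathcal KX(t):=S(t)x_0+R(0,t)$. For $t\ge t_0$, we have
$\mathcal KX(t)=S(t-t_0)\mathcal KX(t_0)+R(t_0,t)$. The first term is continuous in $t$ with values in
$L^p(\Omega,H)$. The second is uniformly small for $t$ close to $t_0$, by \eqref{eq:point}. Hence
$\mathcal KX\in\mathcal C([0,T],L^p(\Omega,H))$. Being adapted and stochastically continuous,
$\mathcal KX$ has a predictable modification \cite[Ch.\ 3]{DZ}, with which we work.

\textit{Step 2: the fixed point.} Proposition \ref{pr:core} and Lemma \ref{le:drift} show that
$\mathcal KX\in\mathbb X$. Since $\chi_\beta(t)=\chi_\beta(t-s)\chi_\beta(s)$, we can also apply them with
the kernels $\chi_\beta k$ and $\chi_\beta f$ and with $\xi=\chi_\beta\norm{X-X'}$. By \eqref{eq:small},
\[
 [\chi_\beta(\mathcal KX-\mathcal KX')]^\kappa\le\tfrac12[\chi_\beta(X-X')]^\kappa .
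\]
Thus $\mathcal K$ has a fixed point $X$. Changing $X$ on a $P\otimes{\rm Leb}$-null set changes none
of the integrals. Hence the representative $\mathcal KX$ satisfies the mild equation for every $t$.
Its paths lie in $L^q(0,T;H)$, because $[X]_0\le[X]$. The same estimates give
\begin{equation}\label{eq:apriori}
 [X]^p\le C\big(1+\E\norm{x_0}^p\big),\qquad [X-X']^p\le C\,\E\norm{x_0-x_0'}^p .
\end{equation}
The Lipschitz estimate in the theorem follows by repeating the proof of \eqref{eq:point} for
differences, with $\xi=\norm{X-X'}$.

\textit{Step 3: general initial values.} Let $\Omega_n:=\{n-1\le\norm{x_0}<n\}\in\F_0$, and let $X_n$
be the solution with initial value $\1_{\Omega_n}x_0$. By locality of the integral,
$\sum_n\1_{\Omega_n}X_n$ is a mild solution with paths in $L^q(0,T;H)$.

\textit{Step 4: uniqueness.} Take $q=q_0$. Let $X$ and $X'$ be mild solutions with the same initial
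value and with paths in $L^q(0,T;H)$. Put
\[
 \tau:=\inf\Big\{t:\int_0^t\norm{X-X'}^q\d s\ge1\Big\}\wedge T,\qquad
 \xi:=\1_{[0,\tau]}\norm{X-X'},
\]
so that $[\xi]_0<\infty$. On $\{t\le\tau\}$, we may insert the factor $\1_{[0,\tau]}(s)$ in both
integrals which make up $X(t)-X'(t)$. The estimates for $[\cdot]_0$ in Proposition \ref{pr:core} and
Lemma \ref{le:drift}, together with \eqref{eq:small}, then give
$[\chi_\beta\xi]_0^\kappa\le\frac12[\chi_\beta\xi]_0^\kappa$. Hence $\xi=0$ a.e., which forces
$\tau=T$. So $X=X'$ a.e., and the mild equation yields $X(t)=X'(t)$ a.s.\ for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cadlag}]
Here $f$ and $k$ can be taken constant, so $q=2$ is admissible. By Steps 1--3 with $q=2$ and by
uniqueness, $X$ has paths in $L^2(0,T;H)$. Hence $\int_0^tS(t-s)F(X(s))\d s$ is continuous in $t$ and
bounded by $C\int_0^T(1+\norm X)\d s$. Theorem \ref{th:max} applies to $\Phi=G(X)$ and gives the
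c\`adl\`ag modification. The two estimates follow from Theorem \ref{th:max}, applied to $G(X)$ and to
$G(X)-G(X')$, and from \eqref{eq:apriori} with $q=2$.
\end{proof}

\section{Necessity of the conditions}

The next result shows that \eqref{eq:LlogL} is necessary for each individual equation whose noise
coefficient really grows at the rate allowed by (B1).

\begin{Thm}\label{th:nec}
Let $\alpha\in(0,2)$ and $F=0$, and let {\rm(B1)} hold with a positive, non-increasing function $k$.
Suppose that, for some $c_0>0$,
\begin{equation}\label{eq:lower}
 \norm{G_t(x)}\ge c_0k(t)\norm x\qquad\text{for all }t\in(0,T],\ x\in H,
\end{equation}
and that $P(x_0\ne0)>0$. Then \eqref{eq:main} has a mild solution if and only if \eqref{eq:LlogL}
holds. In that case, the solution is unique among all mild solutions.
\end{Thm}

We first apply the theorem to multiplication operators.

\begin{Example}
{\rm Let $U=H=L^2(\mathbb T^d)$ with normalised Lebesgue measure. Let $S(t)$ be the Fourier multiplier
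${\rm e}^{-t\lambda_n}$, $n\in\mathbb Z^d$, where $\lambda_n=\lambda_{-n}\ge0$ and
$k(t)^2:=\sum_n{\rm e}^{-2t\lambda_n}<\infty$. Let $F=0$ and $G(x)u=\varphi(x)u$ for a Lipschitz function
$\varphi\colon\R\to\R$. If $p_t$ is the convolution kernel of $S(t)$, then $G_t(x)$ has the integral
kernel $p_t(z-z')\varphi(x(z'))$. Hence
\[
 \norm{G_t(x)}=k(t)\norm{\varphi(x)},\qquad\norm{G_t(x)-G_t(y)}=k(t)\norm{\varphi(x)-\varphi(y)}.
\]
So (B1) holds with a multiple of $k$, and \eqref{eq:lower} holds for $\varphi(x)=x$. Let $x_0\ne0$.
\begin{itemize}
\item[(a)] For the heat equation, $\lambda_n=|n|^2$ and $k(t)\asymp t^{-d/4}$. If $\alpha d<4$, the
equation is well posed for every Lipschitz $\varphi$. If $\alpha d\ge4$, it has no solution for
$\varphi(x)=x$.
\item[(b)] Let $d=1$ and $\lambda_n=(1+|n|)^{\alpha/2}\log^\gamma({\rm e}+|n|)$ with $\gamma>0$. Then $S$ is
a compact analytic contraction semigroup. Since
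$\#\{n:\lambda_n\le\lambda\}\asymp(\lambda/\log^\gamma\lambda)^{2/\alpha}$, we have
$k(t)^\alpha\asymp t^{-1}\log^{-\gamma}(1/t)$ as $t\to0$. The additive equation, $\varphi=1$, is solvable
if and only if $\gamma>1$. The linear equation, $\varphi(x)=x$, is solvable if and only if $\gamma>2$.
Thus, for $1<\gamma\le2$, we have $k\in L^\alpha$ and no solution.
\end{itemize}}
\end{Example}

The idea of the proof is that a jump of size $r$ makes $\norm X$ at least of order $rk(\delta)$ on a
time window of length $\delta$. For $\delta\approx4^{-j}$, there are about $j$ dyadic ranges of jump
sizes which contribute equally to $\int\norm X^\alpha\d t$. This factor $j$ is the logarithm.

\begin{proof}[Proof of Theorem \ref{th:nec}]
Let $X$ be a mild solution, and put $h:=k^\alpha$ and $\xi:=1+\norm X$. Existence of the stochastic
integral at $t=T$, together with \eqref{eq:lower} and $k\ge k(T)>0$, gives
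$\int_0^T\xi^\alpha\d s<\infty$ a.s. In view of Theorem \ref{th:main}, it only remains to prove
\eqref{eq:LlogL}.

\textit{Step 1: localisation and integrability of $h$.} The process $X$ does not vanish
$P\otimes{\rm Leb}$-a.e. Otherwise, $S(t)x_0=-\int_0^tG_{t-s}(0)\d L(s)$ for a.e.\ $t$. The right-hand side
is symmetric and independent of $\F_0$, so both sides vanish, and letting $t\to0$ gives $x_0=0$.
We can therefore choose $\epsilon_0>0$ and $n\in\mathbb N$ such that the predictable set
\[
 \Gamma:=\{(\omega,t):t\le\tau,\ \norm{X(t)}\ge\epsilon_0\},\qquad
 \tau:=\inf\Big\{t:\int_0^t\xi^\alpha\d s\ge n\Big\}\wedge T,
\]
has positive $P\otimes{\rm Leb}$-measure $|\Gamma|$.

By Lebesgue's density theorem and Fubini's theorem, some fixed $t\in(0,T)$ is, with positive
probability, a density point of $B:=\{s:\norm{X(s)}\ge\epsilon_0\}$. By \eqref{eq:lower}, almost surely,
\[
 \int_0^\infty{\rm Leb}\{u\in(0,t):h(u)>y,\ t-u\in B\}\d y=\int_0^th(t-s)\1_B(s)\d s<\infty .
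\]
The sets $\{h>y\}$ are intervals which shrink to $0$. So, at a density point, the integrand on the left
is at least $\frac12{\rm Leb}\{h>y\}$ for large $y$. Hence $h\in L^1(0,T)$.

\textit{Step 2: regular scales.} Suppose that \eqref{eq:LlogL} fails. As $h$ is non-increasing and
integrable, $th(t)\to0$ as $t\to0$. Hence $\log^+h(t)\le C+\log(T/t)$, and so
$\int_0^Th(t)\log(T/t)\d t=\infty$. For $j\ge1$, put
\[
 \delta_j:=4^{-j}T,\qquad a_j:=\delta_jh(4\delta_j).
\]
Then $a_j\to0$ and $\sum_jja_j=\infty$. Call $j$ regular if $a_{j+1}\le2a_j$, that is, if
$h(\delta_j)\le8h(4\delta_j)$. For each $j$ there is a first regular index $j'\ge j$, and
$a_j\le2^{j-j'}a_{j'}$. Consequently,
\begin{equation}\label{eq:regular}
 \sum_{j\text{ regular}}ja_j=\infty .
\end{equation}

\textit{Step 3: windows.} Call an atom of $N$ $j$-large if $r^\alpha>2^{-j}$. The expected number of
$j$-large atoms in a time interval of length $\delta_j$ is $C2^{-j}$. For
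$v\in\{0,\delta_j,2\delta_j,\dots,T-4\delta_j\}$, put
\[
 I_v:=(v,v+\delta_j],\qquad I_v':=(v+2\delta_j,v+3\delta_j].
\]
Let $W_j$ be the union of those $I_v'$ for which $I_v$ contains the time of a $j$-large atom. The random
sets $W_j^*:=W_j\setminus\bigcup_{l>j}W_l$ are pairwise disjoint.

Fix $u\in I_v'$. For $l>j$, the event $\{u\in W_l\}$ depends only on the atoms with times in
$[u-3\delta_l,u)\subset(v+\delta_j,T]$, and it has probability at most $C2^{-l}$. Hence, for large $j$,
\begin{equation}\label{eq:sparse}
 P\Big(u\in\bigcup_{l>j}W_l\,\Big|\,\F_{v+\delta_j}\Big)\le C2^{-j}\le\tfrac14 .
\end{equation}
Let $(s_*,r_*,\theta_*)$ be the first $j$-large atom after time $v$, and let $\mathcal G$ be the
$\sigma$-algebra generated by $\F_{s_*-}$ and $r_*$. Define the $\mathcal G$-measurable random variable
\[
 \rho_v:=(r_*^\alpha\wedge1)\,\1_{I_v}(s_*)\,\1_\Gamma(s_*).
\]
Since $\int_{\{r^\alpha>2^{-j}\}}(r^\alpha\wedge1)\,\nu({\rm d}r)\ge cj$, compensation gives
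$\E[\rho_v]\ge cj\,\E\int_{I_v}\1_\Gamma(t)\1_{\{t\le s_*\}}\d t$. As $P(s_*\in I_v)\le C2^{-j}$, it follows
for large $j$ that
\begin{equation}\label{eq:mass}
 \sum_v\E[\rho_v]\ge cj\big(|\Gamma|-3\delta_j-C2^{-j}\big)\ge\tfrac12cj|\Gamma| .
\end{equation}

\textit{Step 4: the effect of one jump.} We claim that there is $\eta>0$ with the following property.
Let $j$ be large and regular, $\delta:=\delta_j$ and $u\in I_v'$. On $\{\rho_v>0\}$, with
$\mathcal G$-conditional probability at least $\frac1{24}$, one of the following holds:
\begin{equation}\label{eq:alt}
 \int_v^{v+3\delta}\xi^\alpha\d s\ge\eta\rho_v,\qquad\text{or}\qquad
 u\in W_j^*\ \text{ and }\ \xi(u)^\alpha\ge\eta\rho_vh(4\delta).
\end{equation}
To prove this, we work on $\{\rho_v>0\}$. Put $t:=v+4\delta$ and $\Phi(s):=G_{t-s}(X(s))$ for $s\le u$. By
(B1), regularity of $j$ and \eqref{eq:lower},
\[
 \norm{\Phi(s)}^\alpha\le8h(4\delta)\xi(s)^\alpha,\qquad r_*\norm{\Phi(s_*)}\ge4\lambda,
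 \qquad\text{where }\lambda:=\tfrac14c_0\epsilon_0k(4\delta)\rho_v^{1/\alpha}.
\]
Apply $S(t-u)$ to the mild equation at time $u$, and split the sums of Lemma \ref{le:sum} at $s_*$.
This gives
\[
 S(t-u)X(u)=Z+r_*\Phi(s_*)\theta_*+\int_{s_*}^u\Phi\d L,
\]
where $Z$ and $\Phi(s_*)$ are $\F_{s_*-}$-measurable. Since $\theta_*$ is independent of $\mathcal G$,
inequality \eqref{eq:PZ} shows that
\begin{equation}\label{eq:jump}
 P\big(\norm{Z+r_*\Phi(s_*)\theta_*}\ge2\lambda\,\big|\,\mathcal G\big)\ge\tfrac1{12}.
\end{equation}
Let $\zeta$ be the minimum of $u$ and the first time at which $\int_{s_*}^\cdot\xi^\alpha\d s$ reaches
$\eta\rho_v$. Then $\int_{s_*}^\zeta\norm\Phi^\alpha\d s\le C\eta\lambda^\alpha$, with $C$ independent of $j$,
$v$, $u$ and $\eta$. Apply \eqref{eq:tail} to $\lambda^{-1}\1_D\1_{(s_*,\zeta]}\Phi$ for arbitrary
$D\in\F_{s_*}$ with $D\subset\{\rho_v>0\}$. For small $\eta$, we obtain
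\begin{equation}\label{eq:rest}
 P\Big(\Big\lVert\int_{s_*}^\zeta\Phi\d L\Big\rVert>\lambda\,\Big|\,\F_{s_*}\Big)\le C\eta\le\tfrac14 .
\end{equation}
The event in \eqref{eq:jump} belongs to $\F_{s_*}$, and $s_*\le v+\delta$. So, with $\mathcal G$-conditional
probability at least $\frac1{24}$, the event in \eqref{eq:jump} occurs and those in \eqref{eq:sparse} and
\eqref{eq:rest} do not. In that case $u\in W_j^*$. If $\zeta<u$, the first alternative in \eqref{eq:alt}
holds. If $\zeta=u$, then $M\xi(u)\ge\norm{S(t-u)X(u)}\ge\lambda$. This is the second alternative, provided
that $\eta\le(c_0\epsilon_0/(4M))^\alpha$. The claim is proved.

\textit{Step 5: summation.} We have $\rho_v\le1$, and $\rho_v>0$ implies $\tau>v$. Distinguishing whether
or not $\tau\le v+3\delta$, we deduce from Step 4 that
\[
 \frac{\E[\rho_v]}{24}\le P(v<\tau\le v+3\delta)
 +\frac1\eta\,\E\int_{v\wedge\tau}^{(v+3\delta)\wedge\tau}\xi^\alpha\d s
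 +\frac{\E\big[\xi(u)^\alpha\1_{\{u\in W_j^*,\,u\le\tau\}}\big]}{\eta h(4\delta)} .
\]
Average over $u\in I_v'$ and sum over $v$. By \eqref{eq:mass},
\[
 cj\le3+\frac{3n}\eta+\frac1{\eta a_j}\,\E\int_{W_j^*\cap[0,\tau]}\xi^\alpha\d s .
\]
Hence $\E\int_{W_j^*\cap[0,\tau]}\xi^\alpha\d s\ge c\,ja_j$ for all large regular $j$. The sets $W_j^*$ are
disjoint and $\int_0^\tau\xi^\alpha\d s\le n$. This contradicts \eqref{eq:regular}.
\end{proof}

Finally, we show that (B3) cannot be omitted, even for additive noise and a Lipschitz drift.

\begin{Proposition}\label{pr:drift}
Let $\alpha<1$ and $F(x)=\norm xb$ with $b\in H\setminus\{0\}$. Let $G_t$ be independent of $x$, and put
$k(t):=\norm{G_t}$. If \eqref{eq:main} has a mild solution, then $k\in L^1(0,T)$.
\end{Proposition}
\begin{proof}
Choose $T_0\in(0,T]$ such that $\norm{S(t)b}\ge\norm b/2$ for $t\le T_0$. Existence of the drift integral
at $t=T_0$ gives $X\in L^1(0,T_0;H)$ a.s. The drift term is then bounded on $[0,T_0]$, so
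$Y(t)=\int_0^tG_{t-s}\d L(s)$ also has paths in $L^1(0,T_0;H)$.

Let $(s_*,r_*,\theta_*)$ be the first atom with $r>1$, and put $J(t):=\1_{\{t>s_*\}}r_*G_{t-s_*}\theta_*$.
Reversing the sign of $\theta_*$ preserves the law of $N$. By Lemma \ref{le:sum}, $Y-2J$ therefore has the
same law as $Y$, and so $J\in L^1(0,T_0;H)$ a.s. Since $\theta_*$ is independent of $(s_*,r_*)$, it follows
that $Q(\theta):=\int_0^{T_0/2}\norm{G_t\theta}\d t$ is finite $\pi$-a.e.

Choose $R$ with $\pi(Q>R)\le\frac1{24}$. By \eqref{eq:PZ} with $z=0$,
\[
 R\ge\int_{\{Q\le R\}}Q\d\pi\ge\frac1{48}\int_0^{T_0/2}k(t)\d t .
\]
As $k(t)\le Mk(T_0/2)$ for $t\in[T_0/2,T]$, the proof is complete.
\end{proof}

\end{document}
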